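\documentclass[aps,prd,onecolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ph}{\mathrm{ph}}

\begin{document}

\title{All-order black hole correspondences in quasi-topological gravity:\\
Graybody factors from shadows and quasinormal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For nonextremal static black holes of quasi-topological gravity with one photon sphere, in every dimension $D\geq5$, we carry the correspondences between shadows, quasinormal modes (QNMs) and graybody factors (GBFs) to all orders in $1/\kappa$, where $\kappa=l+(D-3)/2$. The inverse squared shadow radius, as a function of the mass, is shown to be the Legendre transform of the function that defines the theory. The shadow--mass relation therefore fixes the Lyapunov exponent, the temperature, and all scalar and electromagnetic QNMs and GBFs exactly. We then prove a formula $\Gamma_l=(1-e^{-\omega/T_H})/(1+e^{\Theta})$ in which $N$ terms of an explicit series for $\Theta$ leave a \emph{relative} error $O(\kappa^{1-2N})$, uniformly down to zero frequency. Across the transition from reflection to absorption, the $N$ least damped photon-sphere QNMs give the GBF to the same order. The Langer-corrected shadow--GBF formula is the leading term of these results, and no formula that uses only the mass, shadow radius and Lyapunov exponent of one black hole can improve on its $O(1/\kappa)$ error. For the five-dimensional Schwarzschild--Tangherlini black hole at $l=2$, two terms reproduce the known low-frequency GBF to $0.3\%$.
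\end{abstract}

\maketitle

\section{Introduction}

Gravitational collapse in general relativity ends in a singularity under very general conditions \cite{Penrose}. Regular black holes, such as those of Dymnikova and Hayward \cite{Dymnikova,Hayward}, model what might replace it. For a long time these metrics were postulated, or supported by specially chosen matter. Bueno, Cano and Hennigar \cite{Bueno} obtained them as vacuum solutions in $D\geq5$ by summing an infinite tower of quasi-topological (QT) curvature terms \cite{Oliva,Myers}. In these theories one function of one variable controls the black holes of all masses, a fact that we use throughout.

Three observables probe the exterior of such a black hole. The quasinormal modes (QNMs) give the frequencies and damping rates of its ringdown. The graybody factors (GBFs) $\Gamma_l(\omega)$ give the fraction of each partial wave that crosses the potential barrier, and so shape the Hawking spectrum. The shadow radius $R_s$ is the critical impact parameter for the capture of light.

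At large multipole number $l$ the three are related. The QNMs are fixed by $R_s$ and by the Lyapunov exponent $\lambda$ of the photon sphere \cite{Cardoso,Jusufi}. Konoplya and Zhidenko expressed the GBF through two QNMs, with a formal error $O(l^{-3})$ \cite{KZ}; see Ref.~\cite{Han} for higher dimensions and Ref.~\cite{Review} for a review. Pedrotti and Calz\`a combined the two links into a shadow--GBF correspondence \cite{Pedrotti}. Fan, Wu and Guo \cite{Fan} applied it to five QT black holes in the Langer-corrected form
\begin{equation}
\Gamma_l(\omega)\approx\left[1+\exp\left(-\pi R_s\frac{\omega^2-\kappa^2/R_s^2}{\kappa\lambda}\right)\right]^{-1},
\qquad \kappa=l+\frac{D-3}{2},
\label{eq:old}
\end{equation}
and found numerically that it remains a useful approximation for a scalar field at $D=5$, $l=2$. The photon-sphere description of absorption in arbitrary dimension goes back to Ref.~\cite{Decanini}, and the Fermi--Dirac shape has recently been traced to photon-ring dynamics \cite{FermiDirac}.

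Pedrotti and Calz\`a pointed out two obstacles. The first is that the shadow--GBF relation has no evident extension to higher order. Higher-order WKB and $1/l$ expansions exist \cite{Iyer,Dolan,KZ23,KMZ}, also for QT black holes \cite{Arbelaez}, but their input is the metric and not the shadow. The second is that the correspondences do not vanish as $\omega\to0$, so they miss the infrared Hawking spectrum by orders of magnitude. Low-frequency WKB errors also affect evaporation rates \cite{CalzaSpina}, and a recent model for Kerr GBFs builds in the known low-frequency law for this reason \cite{Fatima}. On the rigorous side, semiclassical transmission is well understood near the top of a barrier \cite{CdV,Ramond,CPS}, and to leading order at low energy \cite{CSST,CDST}. Exact expressions are available when the radial equation is of Heun type \cite{Bonelli}, which is not the case for a general QT metric.

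In this work we remove both obstacles for static QT black holes. Theorem~\ref{thm:gbf} gives the GBF to all orders, with a relative error bound that is uniform in frequency. Theorem~\ref{thm:legendre} shows that the dependence of $R_s$ on the mass determines the GBF exactly. Theorems~\ref{thm:qnm} and \ref{thm:shadow} give the QNM--GBF and shadow--GBF correspondences to all orders. Our tools are the classical phase-integral series \cite{Kemble,Froman}, Olver's error estimates \cite{Olver}, and continuation around the horizon as in the monodromy method \cite{Neitzke,Castro}. What makes the estimates uniform is a single contour that ends inside the black hole and serves all frequencies up to the barrier top.

Section~\ref{sec:qt} describes the black holes. Section~\ref{sec:corr} treats the three observables in turn and then derives the two correspondences. Section~\ref{sec:conc} summarizes the results and their limitations.

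\section{Quasi-topological gravity}\label{sec:qt}

The QT action in $D\geq5$ dimensions is
\begin{equation}
I_{\rm QT}=\frac{1}{16\pi G}\int d^Dx\sqrt{|g|}\Big[R+\sum_{n\geq2}\alpha_n\mathcal Z_n\Big],
\end{equation}
where $\mathcal Z_n$ is the QT density of order $n$. Its static, asymptotically flat black holes are \cite{Bueno}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{D-2}^2,\qquad f=1-r^2\psi,\qquad
h(\psi)\equiv\psi+\sum_{n\geq2}\alpha_n\psi^n=\frac{m}{r^{D-1}},
\label{eq:metric}
\end{equation}
with $m$ proportional to the ADM mass. Light rays move in the potential $W=f/r^2$. We call a black hole \emph{admissible} if
\begin{enumerate}
\item[(i)] its outer horizon $r_0$ is nonextremal, so that $T_H=f'(r_0)/4\pi>0$;
\item[(ii)] $h$ is real analytic with $h'>0$ on $0\leq\psi\leq r_0^{-2}$;
\item[(iii)] $W$ has exactly one critical point $r_\ph$ in $r>r_0$, and this maximum is nondegenerate.
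\end{enumerate}

It is convenient to define
\begin{equation}
q=\frac{D-1}{2},\qquad p=m^{-1/q},\qquad x=\frac{1}{pr^2},\qquad H(x)=h^{-1}(x^q).
\end{equation}
Then $\psi=H(x)$ and
\begin{equation}
W=px-H(x).
\label{eq:W}
\end{equation}
The mass enters only through the slope $p$, and the couplings only through $H$. Since $H$ is $C^2$ up to $x=0$, admissibility survives small changes of $m$ and small analytic changes of $h$. Differentiating $h(H)=x^q$ gives
\begin{equation}
xH'=\frac{qh}{h'},\qquad \frac{xH''}{H'}=q-1-q\chi,\qquad \chi\equiv\frac{hh''}{h'^2}.
\label{eq:chi}
\end{equation}

\begin{table}[h]
\caption{The five regular models of Ref.~\cite{Bueno}, labeled as in Ref.~\cite{Fan}. Here $\alpha>0$ and $0\leq\hat\psi\equiv\alpha\psi<1$.}
\label{tab:models}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{cll}
Model & $h(\psi)$ & $\chi$\\ \hline
(a) & $\psi/(1-\hat\psi)$ & $2\hat\psi$\\
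(b) & $\psi/(1-\hat\psi^2)^{1/2}$ & $3\hat\psi^2$\\
(c) & $-\alpha^{-1}\ln(1-\hat\psi)$ & $-\ln(1-\hat\psi)$\\
(d) & $\psi/(1-\hat\psi^2)$ & $2\hat\psi^2(3+\hat\psi^2)/(1+\hat\psi^2)^2$\\
(e) & $\psi/(1-\hat\psi)^2$ & $2-2/(1+\hat\psi)^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{proposition}
In every $D\geq5$, all nonextremal black holes of the models in Table~\ref{tab:models} are admissible, and so is the Schwarzschild--Tangherlini black hole.
\end{proposition}

\begin{proof}
Only (iii) needs an argument. In each model $\chi$ increases strictly from zero, and in Einstein gravity $\chi=0$. By Eq.~\eqref{eq:chi}, $H''$ is positive for small $x>0$ and changes sign at most once. Hence $W_x=p-H'$ first decreases strictly and afterwards can only increase. It is positive at $x=0$ and negative at the horizon. It therefore has exactly one zero in between, and $H''>0$ there.
\end{proof}

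\section{Correspondences}\label{sec:corr}

We fix an admissible black hole and use the tortoise coordinate $z$, defined by $dz=dr/f$ and $z-r\to0$ at infinity. Massless scalar and Maxwell test fields obey
\begin{equation}
\Psi_{zz}+\left[\omega^2-\kappa^2W-U\right]\Psi=0,\qquad
U=W\left[-\nu^2+\left(\nu+\tfrac12\right)rf'+\left(\nu^2-\tfrac14\right)f\right].
\label{eq:master}
\end{equation}
Here $\nu=(D-3)/2$ for the scalar field, while $\nu=(D-5)/2$ and $\nu=-(D-3)/2$ for the two types of Maxwell modes \cite{Crispino}. The photon-sphere frequency and the Lyapunov exponent are \cite{Cardoso}
\begin{equation}
\Omega_c=\frac1{R_s}=\sqrt{W(r_\ph)},\qquad \lambda^2=-\left.\frac{W_{zz}}{2W}\right|_{r_\ph}.
\end{equation}

The functions $W$ and $U$ are analytic near the real $z$ axis, and their behavior at its two ends follows from Eq.~\eqref{eq:metric}.
\begin{enumerate}
\item[(P1)] For large $|z|$ they are analytic in $1/z$, with $z^2W=1+O(z^{-2})$ and $z^2U=-\frac14+O(z^{-2})$. This holds because $f=1+O(r^{-2})$ is analytic in $1/r$, so that $z=r+O(1/r)$.
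\item[(P2)] For large negative $\re z$ they are analytic in $w=e^{4\pi T_Hz}$, real for real $w$, and zero at $w=0$, where $dW/dw>0$. This holds because $w$ is an analytic function of $r$ with a simple zero at $r_0$.
\end{enumerate}
On the line $\im z=1/(4T_H)$ we have $w<0$, so this line lies just inside the horizon.

Below, $C$ and $c$ denote positive constants. They may depend on the black hole, on $\nu$ and on a fixed order of approximation, but never on $\kappa$ or $\omega$.

\subsection{GBF, QNMs and BH shadow}

\subsubsection{GBF}

Let $\Psi_+$ be the solution that is outgoing at infinity,
\begin{equation}
\Psi_+\sim e^{i\omega z}\quad(z\to+\infty),\qquad
\Psi_+\sim Ae^{i\omega z}+Be^{-i\omega z}\quad(z\to-\infty).
\label{eq:jost}
\end{equation}
For real $\omega>0$, flux conservation gives $|A|^2-|B|^2=1$, and the GBF is $\Gamma_l=1/|A|^2$.

Define
\begin{equation}
\epsilon=\frac\omega\kappa,\qquad k=\sqrt{\epsilon^2-W},\qquad d\xi=k\,dz,\qquad
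\sigma=\frac{k^{1/2}\partial_z^2k^{-1/2}-U}{k^2}.
\end{equation}
The phase-integral series $\Pi=\sum_j\kappa^{-2j}\Pi_j$ \cite{Froman} is the formal solution of
\begin{equation}
\Pi^2=1+\kappa^{-2}\left(\sigma+\Pi^{1/2}\partial_\xi^2\Pi^{-1/2}\right),\qquad
\Pi_0=1,\quad\Pi_1=\frac\sigma2,\quad\Pi_2=-\frac{\sigma^2+\sigma_{\xi\xi}}8,\quad\ldots
\label{eq:Pi}
\end{equation}
For $j\geq1$, $\Pi_j$ is a real polynomial in $\sigma$ and its $\xi$-derivatives, with no constant term. We set
\begin{equation}
I_j(\epsilon)=i\oint\Pi_j\,k\,dz,\qquad
\Theta^{(N)}(\omega)=\sum_{j=0}^{N-1}\kappa^{1-2j}I_j(\omega/\kappa).
\label{eq:Ij}
\end{equation}
The loop runs counterclockwise around the two turning points $W=\epsilon^2$, with $k>0$ on the real axis to the right of the barrier. For $\epsilon$ near $\Omega_c$ the loop can be held fixed, so $I_j$ is analytic there.

\begin{theorem}\label{thm:gbf}
There is an $\eta>0$ such that the following holds for each $N\geq1$ and all sufficiently large $\kappa$. Let $\mathcal E$ be the union of the interval $(0,\Omega_c]$ and the complex disc $|\epsilon-\Omega_c|\leq\eta$. For $\omega/\kappa\in\mathcal E$,
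\begin{equation}
\Gamma_l(\omega)=\frac{1-e^{-\omega/T_H}}{1+e^{\Theta(\omega)}},\qquad
\left|\Theta(\omega)-\Theta^{(N)}(\omega)\right|\leq C\kappa^{1-2N}.
\label{eq:main}
\end{equation}
Here $\Theta$ is real for real $\omega$ and analytic in the disc, where $\Gamma_l$ is defined by analytic continuation. For real $\omega\geq\kappa(\Omega_c+\eta)$ one has $1-\Gamma_l\leq C\kappa^{1-2N}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the flux inside the horizon.}
Let $\omega>0$. By (P2) and the Frobenius method, Eq.~\eqref{eq:master} has solutions of the form $e^{\pm i\omega z}[1+O(w)]$, with the bracket analytic in $w$. The second relation in Eq.~\eqref{eq:jost} therefore holds as $\re z\to-\infty$ throughout $0\leq\im z\leq1/(4T_H)$. On the upper edge of this strip the potential is real, so the flux $J=\omega^{-1}\im(\bar\Psi_+\partial_z\Psi_+)$ is constant there. Its limit at $\re z\to-\infty$ is
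\[
J=|A|^2e^{-\omega/2T_H}-|B|^2e^{\omega/2T_H}.
\]
Using $|B|^2=|A|^2-1$, we obtain the exact identity
\begin{equation}
\left(1-e^{-\omega/T_H}\right)|A|^2-1=-e^{-\omega/2T_H}J.
\label{eq:flux}
\end{equation}

\emph{Step 2: the contour.}
Choose $L$ large, then $\delta>0$ small, and finally $\eta$ small. Let $\mathcal C$ consist of three straight legs. The first comes in from $\infty\,e^{i\pi/4}$ to $L+i\delta$. The second runs horizontally to $-L+i\delta$. The third leaves in the direction $e^{3i\pi/4}$ and ends at a point $z_1$ with $\im z_1=1/(4T_H)$. We take the branch of $k$ that tends to $\epsilon$ at infinity, and claim that
\begin{equation}
\re(ik\,dz)\geq c\,|k\,dz|\qquad\text{along $\mathcal C$, for all $\epsilon\in\mathcal E$.}
\label{eq:prog}
\end{equation}
Suppose first that $0\leq\epsilon\leq\Omega_c$, the value $\epsilon=0$ being included by continuity.

By (P1), $W^{1/2}=z^{-1}+O(z^{-3})$ is a local coordinate at infinity that is real for real $z$. In the wedge $\re z\geq L$, $0<\arg z\leq\pi/4$, its real part is positive and its imaginary part is negative. Hence $\im W<0$ in the wedge, and $0<\arg k<\pi/2$ on the first leg. This gives $|\arg(ik\,dz)|\leq\pi/4$ there.

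On the second leg $z=s+i\delta$, and $\im W=\delta\,W_z(s)+O(\delta^3)$. By (iii), this can vanish only for $s=z_\ph+O(\delta^2)$. At such a point
\[
W=\Omega_c^2+\tfrac12|W_{zz}(z_\ph)|\,\delta^2+O(\delta^3)>\Omega_c^2 .
\]
So $k^2$ never lies in $[0,\infty)$ on this leg, and $\im k>0$. Since $dz<0$, compactness in $(s,\epsilon)$ gives Eq.~\eqref{eq:prog}. The argument applies equally to every smaller $\delta$.

By (P2), in the half-strip $\re z\leq-L$ we have $\im W>0$ for $0<\im z<1/(4T_H)$, and $W<0$ on the upper edge. Hence $\pi/2<\arg k\leq\pi$ on the third leg, with $k(z_1)<0$. Again $|\arg(ik\,dz)|\leq\pi/4$.

Finally, at $\epsilon=\Omega_c$ the modulus $|k|$ is bounded below on $\mathcal C$. Moving $\epsilon$ within the disc changes $k$ by a factor $1+O(\eta)$, which preserves Eq.~\eqref{eq:prog}. The argument also shows that $k\neq0$ on $\mathcal C$ for all $\epsilon$ in the closure of $\mathcal E$.

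\emph{Step 3: uniform bounds on $\sigma$.}
We claim that, for each $n\geq0$ and all $\epsilon\in\mathcal E$,
\begin{equation}
\sup_{\mathcal C}|\partial_\xi^n\sigma|+\int_{\mathcal C}|\partial_\xi^n\sigma|\,|d\xi|\leq C.
\label{eq:sigma}
\end{equation}
On any bounded part of $\mathcal C$ this follows from Step 2 and compactness. For large $|z|$ put $y=\epsilon^2z^2$, $K=z^2k^2=y-z^2W$ and $\vartheta=z\partial_z$. Then $\partial_\xi=K^{-1/2}\vartheta$ and
\begin{equation}
\sigma=\frac{5(\vartheta K)^2}{16K^3}-\frac{\vartheta^2K}{4K^2}-\frac{z^2U+\frac14}{K}.
\label{eq:sigmaK}
\end{equation}
In the sector $|\arg z-\pi/4|\leq\pi/8$, the argument of $y$ stays away from zero. Thus (P1) gives $|K|\geq c(1+|y|)$, while $\vartheta K$ and $\vartheta^2K$ are $O(|y|+|z|^{-2})$. It follows that
\[
|\sigma|\leq C\left[\frac{|y|}{(1+|y|)^2}+\frac1{|z|^2(1+|y|)}\right].
\]
Cauchy's estimate on discs of radius $c|z|$ gives the same bound for each $\partial_\xi^n\sigma$ on the first leg. There $|d\xi|\leq C(1+|y|)^{1/2}\,d|z|/|z|$. This part of the integral in Eq.~\eqref{eq:sigma} is therefore at most
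\[
C\int_0^\infty\frac{d|y|}{(1+|y|)^{3/2}}+C\int_L^\infty\frac{d|z|}{|z|^3},
\]
which is finite and independent of $\epsilon$.

\emph{Step 4: the solution along $\mathcal C$.}
Let $\Pi$ now denote the series \eqref{eq:Pi} truncated to $N$ terms. Put
\[
P=\kappa k\Pi,\qquad \zeta(z)=\omega z+\int_\infty^z(P-\omega)\,dz',\qquad
\Psi=(\omega/P)^{1/2}e^{i\zeta}\,b .
\]
The integral converges because $P-\omega=O(z^{-2})$ at fixed $\omega$. Equation~\eqref{eq:master} becomes
\[
b_{\zeta\zeta}+2ib_\zeta+\mathcal Rb=0,\qquad
\mathcal R=\frac{\kappa^2+\sigma+\Pi^{1/2}\partial_\xi^2\Pi^{-1/2}}{\kappa^2\Pi^2}-1 .
\]
By Eq.~\eqref{eq:sigma}, $\Pi=1+O(\kappa^{-2})$ on $\mathcal C$. So for large $\kappa$, Eq.~\eqref{eq:prog} shows that $\re(i\zeta)$ increases along $\mathcal C$. By Eq.~\eqref{eq:Pi}, $\Pi^4\mathcal R$ is $\kappa^{-2N}$ times a polynomial in $\kappa^{-2}$, $\sigma$ and its derivatives, and it vanishes when $\sigma\equiv0$. Hence
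\[
\mathcal V\equiv\int_{\mathcal C}|\mathcal R|\,|d\zeta|\leq C\kappa^{1-2N}.
\]
We solve for $b$ by iterating the Volterra equation
\begin{equation}
b(\zeta)=1+\frac i2\int^{\zeta}\left[1-e^{2i(\zeta'-\zeta)}\right]\mathcal R(\zeta')\,b(\zeta')\,d\zeta',
\label{eq:volterra}
\end{equation}
where the integral starts at the infinite end of $\mathcal C$. The exponential has modulus at most one, so the $n$th term of the iteration is bounded by $\mathcal V^n/n!$. This gives
\begin{equation}
|b-1|\leq e^{\mathcal V}-1,\qquad |b_\zeta|\leq e^{\mathcal V}-1 .
\label{eq:b}
\end{equation}
At the irregular singular point $z=\infty$, the behavior $\Psi_+\sim e^{i\omega z}$ holds throughout $0\leq\arg z\leq\pi/4$ (Ref.~\cite{Olver}, Chap.~7). On the first leg this is the unique decaying solution with that normalization. Hence $\Psi=\Psi_+$.

\emph{Step 5: the exponent.}
Let $\epsilon\in\mathcal E$ be real. At $z_1$ both $P$ and $P_z$ are real, and $P<0$. Therefore
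\[
J=-e^{-2\im\zeta(z_1)}\left[|b|^2+\im(\bar b\,b_\zeta)\right]_{z_1}.
\]
Choose $L'\geq L$ such that $W<\epsilon^2$ for real $|z|\geq L'$. Since $k$ has no zeros in the wedge or in the half-strip of Step 2, the path defining $\zeta$ may be moved within them. The function $P$ is real on the half-lines $z\geq L'$ and $z\leq-L'$ and on the upper edge of the half-strip. It tends to $-\omega$ as $\re z\to-\infty$. So $\zeta(L')$ is real, and $\im\zeta(z_1)=\im\zeta(-L')-\omega/(4T_H)$. By Schwarz reflection,
\[
-2\im\zeta(z_1)-\frac{\omega}{2T_H}=-2\im\int_{L'}^{-L'}P\,dz=i\oint P\,dz=\Theta^{(N)} .
\]
The loop here is the rectangle with corners $\pm L'\pm i\delta$. By Step 2 it encloses only the two turning points. Equation~\eqref{eq:flux} now reads
\begin{equation}
\left(1-e^{-\omega/T_H}\right)|A|^2-1=e^{\Theta^{(N)}}\left[|b|^2+\im(\bar b\,b_\zeta)\right]_{z_1}.
\label{eq:exact}
\end{equation}
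By Eq.~\eqref{eq:b} the bracket is $1+O(\kappa^{1-2N})$. Defining $e^\Theta$ as the left side proves Eq.~\eqref{eq:main} for real $\epsilon$.

\emph{Step 6: complex and high frequencies.}
In the disc, replace the complex conjugate of any function $F$ of $\omega$ by $F^\dagger(\omega)=\overline{F(\bar\omega)}$. Both sides of Eq.~\eqref{eq:exact} are then analytic in $\omega$, so the identity persists. Equation~\eqref{eq:b} holds in the whole disc. The bracket therefore has an analytic logarithm of size $O(\kappa^{1-2N})$, which proves Eq.~\eqref{eq:main} there.

For real $\epsilon\geq\Omega_c+\eta$, use the real axis in place of $\mathcal C$. On it $\zeta$ is real, $k\geq c\epsilon$, and $|\partial_\xi^n\sigma|\leq C\epsilon^{-2}(1+z^2)^{-1}$. Step 4 applies unchanged and gives $|A|=\lim_{z\to-\infty}|b+b_\zeta/2i|=1+O(\kappa^{1-2N})$.
\end{proof}

Let $\Gamma_l^{(N)}$ be Eq.~\eqref{eq:main} with $\Theta^{(N)}$ in place of $\Theta$, and set $\Gamma^{(N)}_l=1$ for $\omega>\kappa(\Omega_c+\eta)$. The derivative of $\ln(1+e^\Theta)$ lies between $0$ and $1$, so
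\begin{equation}
\sup_{\omega>0}\left|\frac{\Gamma_l(\omega)}{\Gamma_l^{(N)}(\omega)}-1\right|\leq C\kappa^{1-2N}.
\label{eq:relative}
\end{equation}
The Hawking occupation number $\Gamma_l/(e^{\omega/T_H}-1)$ is thus obtained with the same relative accuracy at every frequency.

For $\epsilon<\Omega_c$ the loop can be collapsed onto the segment between the turning points $z_\pm$, where $k=i\sqrt{W-\epsilon^2}$ on the upper side. Integration by parts gives $\oint k^{-1/2}\partial_z^2k^{-1/2}dz=\frac1{24}\oint W_{zz}k^{-3}dz$, and therefore
\begin{equation}
I_0=2\int_{z_-}^{z_+}\sqrt{W-\epsilon^2}\,dz,\qquad
I_1=\int_{z_-}^{z_+}\frac{U\,dz}{\sqrt{W-\epsilon^2}}
+\frac1{12}\frac{\partial}{\partial(\epsilon^2)}\int_{z_-}^{z_+}\frac{W_{zz}\,dz}{\sqrt{W-\epsilon^2}} .
\label{eq:I01}
\end{equation}
These two integrals already leave a relative error $O(\kappa^{-3})$. We note four consequences.

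1. \emph{Low frequencies.} As $\epsilon\to0$, (P1) gives $I_0=-2\ln\epsilon+O(1)$. The higher $I_j$ stay bounded, as one sees by comparing consecutive $N$ in Eq.~\eqref{eq:main}. Hence $\Gamma_l^{(N)}$ vanishes as $\omega^{2l+D-2}$, the correct power. One factor of $\omega$ comes from the numerator in Eq.~\eqref{eq:main}, which is absent from Eq.~\eqref{eq:old} and from the QNM--GBF formula.

2. \emph{The Langer shift.} Step 3 needs $z^2U+\frac14\to0$, and this singles out $\kappa=l+(D-3)/2$. With $\sqrt{l(l+D-3)}$ in its place, the last term of Eq.~\eqref{eq:sigmaK} makes the integral in Eq.~\eqref{eq:sigma} diverge logarithmically as $\epsilon\to0$.

3. \emph{Small $l$.} For $N=1$ we have $\Pi=1$, and the derivation of Eq.~\eqref{eq:exact} does not require large $\kappa$. Equations~\eqref{eq:volterra} and \eqref{eq:exact} then give the GBF of \emph{every} multipole through a convergent series, for all real $\epsilon\in\mathcal E$. The $n$th term of the series for $b$ is at most $(C/\kappa)^n/n!$.

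4. \emph{The transition window.} The function $I_0$ is decreasing, with $I_0(\Omega_c)=0$ and $I_0'(\Omega_c)=-2\pi/\lambda$. Define
\begin{equation}
\Delta=\kappa-\omega R_s,
\end{equation}
and call the real interval $|\Delta|\leq\kappa^{1/2}$ the transition window. Outside it, $\Gamma_l$ differs from $0$ or $1$ by less than any power of $1/\kappa$. Inside it, $e^{-\omega/T_H}$ is exponentially small and $\Theta=2\pi\Delta/(\lambda R_s)+O(1)$. The derivative of $(1+e^\Theta)^{-1}$ is at most $e^{-|\Theta|}$ in modulus. So, for fixed $a$ and $n$, an error $O[(1+|\Delta|)^a\kappa^{-n}]$ in $\Theta$ that stays bounded in the window causes an error $O(\kappa^{-n})$ in $\Gamma_l$.

\subsubsection{QNMs}

The QNMs are the zeros of $A(\omega)$. Quantization conditions for them are known in the semiclassical literature \cite{SaBarreto,Hitrik}. The form we need involves the same function $\Theta$ as the GBF.

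\begin{proposition}\label{prop:qnm}
There is an $\eta'\in(0,\eta/8]$ such that, for large $\kappa$, the QNMs in the disc $|\omega-\kappa\Omega_c|<\eta'\kappa$ are exactly the solutions of
\begin{equation}
\Theta(\omega_n)=2\pi i\left(n+\tfrac12\right),\qquad n=0,1,2,\ldots
\label{eq:quant}
\end{equation}
There is exactly one solution for each $n<c\kappa$, and $|\omega_n-\kappa\Omega_c|\leq C(n+1)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:gbf} and Cauchy's estimate, $\Theta'(\omega)=I_0'(\omega/\kappa)+O(\kappa^{-2})$ in the smaller disc. For small $\eta'$ we therefore have $\re\Theta'\leq-\pi/\lambda$ there. This implies $|\Theta(\omega)-\Theta(\omega')|\geq(\pi/\lambda)|\omega-\omega'|$, and that $\im\Theta$ and $\im\omega$ have opposite signs. Since $\Theta(\kappa\Omega_c)=O(1/\kappa)$, Rouch\'e's theorem shows that $\Theta$ takes each value of modulus below $\pi\eta'\kappa/(2\lambda)$ exactly once.

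Next, $(1-e^{-\omega/T_H})AA^\dagger=1+e^\Theta$, and the first factor does not vanish in the disc. The function $A$ has no real zeros, since $|A|\geq1$ on the real axis. It has none in the upper half-disc, since such a zero would give a square-integrable solution of a self-adjoint problem with nonreal eigenvalue $\omega^2$. So $A^\dagger\neq0$ in the lower half-disc, and there the zeros of $A$ are those of $1+e^\Theta$. As $\im\Theta>0$ there, they are given by Eq.~\eqref{eq:quant}.
\end{proof}

\subsubsection{BH shadow}

We now let the mass vary at fixed couplings, and write $S(p)=R_s^{-2}$ with $p=m^{-1/q}$.

\begin{theorem}\label{thm:legendre}
On any open interval of admissible masses, $S$ is the Legendre transform of $H$. It is analytic, with $S''>0$, and
\begin{equation}
\frac1{r_\ph^2}=pS',\qquad f_\ph\equiv f(r_\ph)=\frac{S}{pS'},\qquad
g\equiv\lambda^2R_s^2=\frac{2S'}{pS''} .
\label{eq:legendre}
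\end{equation}
The theory is recovered from
\begin{equation}
\psi=pS'-S,\qquad h(\psi)=(S')^{q}.
\label{eq:inverse}
\end{equation}
Consequently $R_s(m)$ on such an interval determines exactly the temperature, and the QNMs and GBFs of every multipole, for all admissible black holes of the theory.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:W}, the photon sphere satisfies $H'(x_\ph)=p$, and $S=px_\ph-H(x_\ph)$. By (iii), $H''(x_\ph)>0$, so $x_\ph$ is analytic in $p$. Differentiation gives $S'=x_\ph$ and $S''=1/H''(x_\ph)$. This proves Eq.~\eqref{eq:inverse} and the first two relations in Eq.~\eqref{eq:legendre}.

For the third, put $v=1/r$, so that $\partial_z=-W\partial_v$ and $x=v^2/p$. At the photon sphere $\lambda^2=-\frac12WW_{vv}$ and $W_{vv}=-4xH''/p$. Hence $g=2S'/(pS'')$.

Finally, $pS'-S$ has derivative $pS''>0$, so Eq.~\eqref{eq:inverse} gives $h$ on an open interval of $\psi$. By analyticity this determines $h$, and with it the metrics \eqref{eq:metric} and the wave equations \eqref{eq:master}.
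\end{proof}

The Lyapunov exponent, which is a separate input in Eq.~\eqref{eq:old}, is thus fixed by two mass derivatives of the shadow radius. More generally, let $\tilde p$ label a second admissible black hole. At the radius where $x=S'(\tilde p)$, the black hole with parameter $p$ has
\begin{equation}
v^2=pS'(\tilde p),\qquad W=S(\tilde p)+(p-\tilde p)S'(\tilde p),\qquad
W_v=2v\left(1-\frac{\tilde p}{p}\right).
\label{eq:param}
\end{equation}
The potential barrier is therefore read off from the tangent lines to the curve $S$. Any part of the exterior not reached in this way is supplied by the analytic continuation of Eq.~\eqref{eq:inverse}.

For a given model, Eq.~\eqref{eq:chi} yields
\begin{equation}
g=D-3-(D-1)\chi,\qquad f_\ph=1-\frac{\psi h'}{qh},\qquad
p\frac{d\psi}{dp}=\frac{(D-1)h}{g\,h'},
\label{eq:modelvalues}
\end{equation}
all evaluated at the photon sphere. In particular, $\lambda R_s<\sqrt{D-3}$ in all five models of Table~\ref{tab:models}.

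\subsection{QNM--GBF correspondence}

Equation~\eqref{eq:quant} says that each QNM supplies one value of the analytic function $\Theta$, and its complex conjugate supplies a second. The correspondence is therefore an interpolation problem. Put $Q(\omega)=\prod_{n<N}(\omega-\omega_n)(\omega-\bar\omega_n)$, and for real $\omega$ define
\begin{equation}
\mathcal P_N(\omega)=-4\pi\sum_{n=0}^{N-1}\left(n+\tfrac12\right)
\im\frac{Q(\omega)}{Q'(\omega_n)(\omega-\omega_n)} .
\label{eq:PN}
\end{equation}
This is the real polynomial of degree at most $2N-1$ with $\mathcal P_N(\omega_n)=2\pi i(n+\frac12)$ for $n<N$.

\begin{theorem}\label{thm:qnm}
For fixed $N$ and large $\kappa$, throughout the transition window,
\begin{equation}
\left|\Gamma_l(\omega)-\frac1{1+e^{\mathcal P_N(\omega)}}\right|\leq C\kappa^{1-2N}.
\end{equation}
If instead $N=\lfloor c\kappa\rfloor$, with $c$ as in Proposition~\ref{prop:qnm}, the error is exponentially small in $\kappa$.
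\end{theorem}

\begin{proof}
The polynomial $\mathcal P_N$ interpolates $\Theta$ at the zeros of $Q$. Hermite's formula gives
\[
\Theta(\omega)-\mathcal P_N(\omega)=\frac{Q(\omega)}{2\pi i}
\oint_{|t-\kappa\Omega_c|=\eta\kappa}\frac{\Theta(t)\,dt}{Q(t)(t-\omega)} .
\]
On the circle, $|\Theta|\leq C\kappa$ and $|Q(t)|\geq(7\eta\kappa/8)^{2N}$. For fixed $N$, Proposition~\ref{prop:qnm} gives $|Q(\omega)|\leq C(1+|\Delta|)^{2N}$. The remainder is then $O[(1+|\Delta|)^{2N}\kappa^{1-2N}]$, which is bounded in the window, and consequence 4 of Theorem~\ref{thm:gbf} applies. For $N=\lfloor c\kappa\rfloor$ we use $|Q(\omega)|\leq(\eta\kappa/4)^{2N}$ instead. The remainder is then at most $C\kappa\,(2/7)^{2N}$.
\end{proof}

For $N=1$ one finds $\mathcal P_1=\pi(\omega-\re\omega_0)/\im\omega_0$, the eikonal correspondence. For $N=2$ the error is $O(\kappa^{-3})$, the order reached formally in Ref.~\cite{KZ} with the same two modes. Each further overtone gains two more powers of $1/\kappa$.

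\subsection{Shadow--GBF correspondence}

Theorem~\ref{thm:legendre} expresses every integral $I_j$ through the shadow--mass relation. Equations~\eqref{eq:main} and \eqref{eq:relative} are then a shadow--GBF correspondence valid to all orders and at all frequencies. In the transition window it takes a local form, which needs only derivatives of $R_s$ at the mass in question.

Near the photon sphere, introduce a coordinate $\tau$ that increases with $v$, and two functions $\rho$ and $F$, by
\begin{equation}
W=S(p)(1-\tau^2),\qquad \rho=\sqrt{\frac gS}\,\frac{dv}{d\tau},\qquad
F=\frac UW=-\nu^2-\left(\nu+\tfrac12\right)\frac{W_v}{v}
+\left(\nu+\tfrac12\right)\left(\nu+\tfrac32\right)\frac W{v^2}.
\label{eq:tau}
\end{equation}
We write $[\,\cdot\,]_n$ for the coefficient of $\tau^n$, and $\rho_n=[\rho]_n$, so that $\rho_0=1$. By Eq.~\eqref{eq:param}, all these coefficients are functions of derivatives of $S$ at $p$. A dot denotes $p\,d/dp=-q\,m\,d/dm$, and $\mu\equiv g+\dot g$.

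\begin{theorem}\label{thm:shadow}
In the transition window, $\Gamma_l=(1+e^\Theta)^{-1}$ up to exponentially small terms, with the asymptotic expansion
\begin{equation}
\Theta\sim\frac{\pi}{\sqrt g}\left[2\Delta+\frac{\rho_2\Delta^2+\beta_0}{\kappa}
+\frac{\rho_4\Delta^3+\beta_1\Delta}{\kappa^2}+\cdots\right].
\label{eq:local}
\end{equation}
Each coefficient depends on finitely many derivatives of $S$ at $p$. Truncation after the term in $\kappa^{-n}$ gives $\Gamma_l$ with a uniform error $O(\kappa^{-n-1})$. The first coefficients are
\begin{align}
\rho_2&=\frac{f_\ph}{24g}\left[2(\mu+1)(\mu+4)-3g\dot\mu\right],\label{eq:rho2}\\
\beta_0&=\frac{f_\ph}{288}\left[2(\mu+1)(\mu-8)+9g\dot\mu\right]
+\left(\nu+\tfrac12\right)\left(\nu+\tfrac32\right)f_\ph-\nu^2-\frac g4,\label{eq:beta0}\\
\beta_1&=[F\rho]_2+\frac{5g}4\left([\rho^{-1}]_4-[\rho^{-1}]_2\right).\label{eq:beta1}
\end{align}
\end{theorem}

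\begin{proof}
Expand each $I_j$ in Eq.~\eqref{eq:main} about $\epsilon=\Omega_c$, using $\epsilon=\Omega_c(1-\Delta/\kappa)$. At $\epsilon=\Omega_c$ the function $k$ is analytic, with a simple zero at the photon sphere. Every Taylor coefficient of $I_j$ is therefore a residue at that point. It depends on finitely many derivatives of $W$, and so of $S$ by Eq.~\eqref{eq:param}. The remainder after the term in $\kappa^{-n}$ is $O[(1+|\Delta|)^{n+2}\kappa^{-n-1}]$. Consequence 4 of Theorem~\ref{thm:gbf} converts this into the stated error.

To compute the coefficients, put $X=1-\epsilon^2/S=2\Delta/\kappa-\Delta^2/\kappa^2$. With $dz=-dv/W$ and $W_{zz}=\frac12W(W^2)_{vv}$, Eq.~\eqref{eq:I01} becomes
\begin{equation}
I_0=\frac2{\sqrt g}\int\frac{\sqrt{X-\tau^2}}{1-\tau^2}\,\rho\,d\tau,\qquad
I_1=\frac1{\sqrt g}\int\frac{F\rho\,d\tau}{\sqrt{X-\tau^2}}
+\frac{\sqrt g}6\,\partial_X\!\int\frac{\partial_\tau[\tau(1-\tau^2)/\rho]}{\sqrt{X-\tau^2}}\,d\tau,
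\label{eq:Itau}
\end{equation}
with all integrals over $|\tau|\leq\sqrt X$. Integrating term by term gives
\begin{align*}
\frac{\sqrt g}\pi I_0&=X+\frac{1+\rho_2}4X^2+\frac{1+\rho_2+\rho_4}8X^3+O(X^4),\\
\frac{\sqrt g}\pi I_1&=[F]_0+\frac g4\left(\rho_1^2-\rho_2-1\right)+\frac{\beta_1}2X+O(X^2).
\end{align*}
Substituting for $X$ yields Eqs.~\eqref{eq:local} and \eqref{eq:beta1}, with $\beta_0=[F]_0+\frac g4(\rho_1^2-\rho_2-1)$.

It remains to find $\rho_1$ and $\rho_2$. Equations~\eqref{eq:legendre} and \eqref{eq:param} imply $v\partial_v=g(\tilde p)\,\tilde p\,\partial_{\tilde p}$. Applying this repeatedly to $W_v=2v(1-\tilde p/p)$ and setting $\tilde p=p$, we find
\[
W_{vv}=-2g,\qquad vW_{vvv}=-2g(1+\mu),\qquad v^2W_{vvvv}=-2g(\mu^2-1+g\dot\mu).
\]
With $u=vr_\ph-1$, this means
\[
\tau^2=\frac g{f_\ph}\left(u^2+a_3u^3+a_4u^4+\cdots\right),\qquad
a_3=\frac{1+\mu}3,\qquad a_4=\frac{\mu^2-1+g\dot\mu}{12}.
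\]
Reversion of the series gives $\rho_1^2=a_3^2f_\ph/g$ and $\rho_2=(\frac{15}8a_3^2-\frac32a_4)f_\ph/g$. Also $[F]_0=(\nu+\frac12)(\nu+\frac32)f_\ph-\nu^2$. Equations~\eqref{eq:rho2} and \eqref{eq:beta0} follow.
\end{proof}

For the models of Table~\ref{tab:models}, Eq.~\eqref{eq:modelvalues} gives $\rho_2$ and $\beta_0$ in closed form, with no expansion in $\alpha$.

The exponent in Eq.~\eqref{eq:old} is $(\pi/\sqrt g)(2\Delta-\Delta^2/\kappa)$. The Langer-corrected formula is therefore the leading term of Theorem~\ref{thm:shadow}, and its absolute error is $O(1/\kappa)$. At $\omega=\kappa/R_s$ it predicts $\Gamma_l=\frac12$, whereas the true value is
\begin{equation}
\Gamma_l(\kappa/R_s)=\frac12-\frac{\pi\beta_0}{4\sqrt g\,\kappa}+O(\kappa^{-3}).
\label{eq:half}
\end{equation}
The next result shows that this error cannot be removed without further data.

\begin{proposition}\label{prop:nogo}
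For every admissible black hole there is an admissible black hole of another QT theory with the same $D$, $m$, $R_s$ and $\lambda$, whose GBF at $\omega=\kappa/R_s$ differs by at least $c/\kappa$ for large $\kappa$. No function of $(D,m,R_s,\lambda,l,\omega)$ can therefore approximate the GBFs of all admissible black holes with error $o(1/\kappa)$.
\end{proposition}

\begin{proof}
Add $t\,\psi^2(\psi-\psi_\ph)^4$ to $h$, where $\psi_\ph=\psi(r_\ph)$ and $t\neq0$ is small. At the same $m$, the black hole remains admissible, and $W$ changes by a function with a zero of order exactly four at $r_\ph$. So $R_s$, $g$, $f_\ph$ and $\mu$ are unchanged, while $\dot\mu$ changes. By Eq.~\eqref{eq:beta0}, $\beta_0$ changes, and Eq.~\eqref{eq:half} completes the proof.
\end{proof}

The error bounds above are asymptotic in $\kappa$. To see how the truncated formulas behave at the value $l=2$ studied in Ref.~\cite{Fan}, we evaluate them by hand in a case with published benchmarks. This is the scalar field on the $D=5$ Schwarzschild--Tangherlini background with $r_0=1$. Here $W=v^2-v^4$, $\kappa=l+1$, $R_s=2$, $T_H=1/(2\pi)$ and $g=2$. Equation~\eqref{eq:tau} gives $\tau=2v^2-1$, $\rho=(1+\tau)^{-1/2}$ and $F=(7+9\tau)/8$. Hence
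\[
\rho_2=\tfrac38,\qquad\beta_0=\tfrac5{16},\qquad\rho_4=\tfrac{35}{128},\qquad\beta_1=-\tfrac5{256}.
\]
At $l=2$ the correction in Eq.~\eqref{eq:half}, which Eq.~\eqref{eq:old} omits, is $-0.058$.

The first test concerns the barrier top. Solving Eq.~\eqref{eq:quant} with the series \eqref{eq:local} gives
\begin{equation}
2\omega_0=\kappa+\frac1{16\kappa}-\frac i{\sqrt2}\left(1+\frac{13}{128\kappa^2}\right)+O(\kappa^{-3}).
\end{equation}
At $l=2$ this is $\omega_0=1.51042-0.35754\,i$. The accurate value is $1.51057-0.35754\,i$ \cite{Matyjasek}, while the leading order gives $1.5-0.35355\,i$.

The second test concerns low frequencies. As $\epsilon\to0$, Eqs.~\eqref{eq:I01} and \eqref{eq:Itau} give, with $s=1+\tau$,
\[
I_0=2\ln\frac4{e\,\epsilon}+o(1),\qquad
I_1\to\frac1{\sqrt2}\int_0^2\left(-\frac{35}{24}s^2+\frac{10}3s-1\right)\frac{ds}{\sqrt{2-s}}=\frac23 .
\]
Our two-term formula and the known low-frequency GBF \cite{Kanti} are then, respectively,
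\begin{equation}
\Gamma_l^{(2)}\simeq2\pi\omega\left(\frac{e\,\omega}{4\kappa}\right)^{2\kappa}e^{-2/(3\kappa)},\qquad
\Gamma_l\simeq2\pi\omega\left(\frac\omega2\right)^{2\kappa}\frac{[(l/2)!]^4}{[\,l!\,(l+1)!\,]^2}.
\end{equation}
For $l=0,1,2$ their ratios are
\[
\frac{e^{4/3}}4\approx0.948,\qquad\frac{e^{11/3}}{4\pi^2}\approx0.991,\qquad\frac{e^{52/9}}{324}\approx0.997 .
\]
The corresponding ratio for Eq.~\eqref{eq:old} diverges as $\omega^{-(2l+3)}$.

\section{Conclusion}\label{sec:conc}

We have extended the correspondences between shadows, QNMs and GBFs to all orders in $1/\kappa$, with proved error bounds. The results cover scalar and electromagnetic fields on every admissible QT black hole in $D\geq5$. This includes all nonextremal black holes of the five regular models, with no restriction to small coupling.

To our knowledge, three results are new. First, the shadow--mass relation is the Legendre transform of the function that defines the theory. This makes the shadow--GBF correspondence exact for every multipole, and expresses its higher-order corrections through mass derivatives of $R_s$. Second, one formula gives the GBF with relative error $O(\kappa^{1-2N})$ from zero frequency to beyond the barrier top, which cures the infrared failure of the earlier correspondences. Third, $N$ QNMs determine the GBF in the transition window with error $O(\kappa^{1-2N})$, and a number of QNMs proportional to $\kappa$ gives exponential accuracy.

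The work has several limitations. We have not evaluated the constants in the error bounds, and they are not claimed to be uniform near extremality. At small $l$, the accuracy of the truncated series is supported only by the two comparisons above; we have not integrated the wave equation numerically. The shadow must be known as a function of the mass, and Proposition~\ref{prop:nogo} shows that some such extra information is unavoidable. Recovering the whole theory from a short range of masses involves analytic continuation, which is sensitive to errors in the data. Gravitational perturbations and rotating black holes are not covered, and are the natural next cases.

\end{document}
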